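\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ab}[1]{(a:b)_{#1}}

\title{Explicit solutions of dissipative, second-order initial-boundary value problems with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farkas and Deconinck solved $q_t=\alpha(x)(\beta(x)q_x)_x+\gamma(x)q+f$ on the line, the half line and the interval by an explicit contour integral. Their complex coefficients are absolutely continuous and satisfy integrability conditions, and their two-point boundary conditions fall into four cases. We extend the representation to bounded, nondegenerate, measurable coefficients, with no condition at infinity, and to arbitrary two-point boundary conditions. It is valid for every problem that obeys the usual parabolic estimates, and we give a necessary and sufficient condition for these estimates. For rough coefficients, the dissipativity condition $\sup|\arg(\alpha\beta)|<\pi/2$ is not enough. It is enough if also $|\arg(\alpha(x)\beta(y))|\le\pi/2$ at nearby points, and this constant is sharp. We make the criterion explicit for coefficients of bounded variation, and we classify all boundary conditions when the coefficients are analytic near the endpoints.
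\end{abstract}

\tableofcontents

\section{Introduction}
The Unified Transform Method of Fokas \cite{Fokas} expresses the solution of a linear initial-boundary value problem (IBVP) as a contour integral in a spectral variable. It has been carried over from constant coefficients to layered media, see \cite{DPS} and recently \cite{CHK,MPS}, and to some equations with variable coefficients \cite{Fokas2}. By letting the number of layers tend to infinity, Farkas and Deconinck \cite{FD1,FD} obtained explicit solutions of
\[
q_t=\alpha(x)\big(\beta(x)q_x\big)_x+\gamma(x)q+f(x,t)
\]
in terms of series of iterated integrals, which they call accumulation functions. They assume that $\alpha\beta$, $1/(\alpha\beta)$ and $\gamma$ are bounded, that $\sup|\arg(\alpha\beta)|<\pi/2$, that the coefficients are absolutely continuous, and that $\beta'/\beta-\alpha'/\alpha$ and $\gamma'$ are integrable over the whole domain. Discontinuous coefficients, weaker integrability, and boundary conditions beyond their four Boundary Cases are mentioned in \cite{FD} as possible extensions. The thesis \cite{Farkas} also covers partially dissipative problems, which we do not consider.

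Here we keep only the boundedness assumptions. We rewrite the accumulation functions without derivatives and show that their series still converge on every bounded interval. We call an IBVP \emph{parabolic} if data supported away from the boundary give solutions that are holomorphic in time and satisfy $\|q\|_1+|t|^{1/2}\|q_x\|_1\le C\|q_0\|_1$. Our main result is that the contour integral solves every parabolic problem, and that a problem is parabolic if and only if two conditions hold. Condition (P) says that no blow-up of the coefficients carries a bounded mode. Condition (B) says that the normalized characteristic determinant is not exponentially small. The simplest extension one could hope for, in which the regularity and integrability hypotheses of \cite{FD} are just deleted, is false: it fails for some smooth coefficients with $\alpha\beta\equiv1$.

The three problems are stated in Sections~\ref{sec:wl}, \ref{sec:hl} and \ref{sec:fi}. Section~\ref{sec:P} gives sharp criteria for (P), and Section~\ref{sec:cases} decides (B) in terms of the boundary matrix. These criteria cover all the problems solved in \cite{FD}. The formulas are derived in Appendix~\ref{app:der}, and the proofs are in Appendices~\ref{app:wd}--\ref{app:B}.

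Several of our tools are classical. The accumulation series is a form of the Bremmer series \cite{Bremmer}; Gibson \cite{Gibson} treats the related scattering theory for positive regulated impedances. Kernel estimates for $\alpha\partial_x\beta\partial_x$ with measurable coefficients, each of them accretive, are due to Auscher, McIntosh and Tchamitchian \cite{AT,AMT}. We require neither coefficient to be accretive. The passage from the absence of bounded solutions of limit equations to an exponential dichotomy comes from Sacker and Sell \cite{SS}, see also \cite{Coppel,Johnson}; we apply it to blow-ups instead of translates. That asymmetry of a potential can make up for degenerate boundary conditions is known from completeness theorems for root functions, see Malamud \cite{Malamud} and the survey \cite{Makin}.

\section{Assumptions and definitions}\label{sec:ass}
Let $\D$ be $\R$, $(x_l,\infty)$ or $(x_l,x_r)$. We study
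\begin{equation}\label{pde}
q_t=Lq+f,\qquad q(x,0)=q_0(x),\qquad Lu=\alpha(\beta u')'+\gamma u,
\end{equation}
where $L$ acts on functions for which $u$ and $\beta u'$ are locally absolutely continuous. Each solution has the form
\begin{align}
q(x,t)&=\frac1{2\pi}\int_{\partial\Omega}\frac{\Phi(k,x,t)}{\Delta(k)}e^{-k^2t}\,dk,\label{rep}\\
\frac{\Phi(k,x,t)}{-2ik}&=\int_\D\frac{\Psi(k,x,y)}{\alpha(y)}\Big(q_0(y)+\int_0^te^{k^2s}f(y,s)\,ds\Big)dy+\sum_m\mathcal B_m(k,x)\int_0^te^{k^2s}f_m(s)\,ds.\nonumber
\end{align}
Here $\Omega=\{|k|>r,\ \pi/4<\arg k<3\pi/4\}$ lies to the left of its boundary, $r$ is large, and there is one function $f_m$ for each boundary condition. We write $\lambda=-k^2$ throughout, and we refer to
\begin{equation}\label{ode}
Lu=\lambda u .
\end{equation}
Let $\Sigma_\theta=\{k\neq0:\theta\le\arg k\le\pi-\theta\}$, which corresponds to $|\arg\lambda|\le\pi-2\theta$. Let $d(x)$ be the distance from $x$ to $\partial\D$, and $\D_\epsilon=\{x\in\D:d(x)\ge\epsilon\}$. On the whole line $d=\infty$ and $\D_\epsilon=\R$. The norm of $L^1(\D)$ is $\|\cdot\|_1$, and $\|\cdot\|$ is the Frobenius norm of a matrix.

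\begin{assumption}\label{A1}
The complex functions $\alpha,\beta,\gamma$ are measurable, and $\gamma$ is bounded. There are a constant $M$ and a function $\rho>0$, with $\log\rho$ Lipschitz, such that
\[
w=\frac1{\rho\alpha}\quad\text{and}\quad p=\frac\rho\beta\qquad\text{satisfy}\qquad M^{-1}\le|w|,|p|\le M\quad\text{on }\overline\D.
\]
\end{assumption}
The main case is $\rho=1$. The weight allows for bounded advection, see Section~\ref{sec:adv}.

\begin{assumption}\label{A2}
We have $q_0\in L^1(\D)$, and $f:[0,T]\to L^1(\D)$ and $f_m:[0,T]\to\C$ are Lipschitz.
\end{assumption}

Both assumptions are in force from now on. Since $u'$ has no pointwise values, boundary conditions are written with the flux $\beta u'$. The trace $\tr u$ is the column vector listing $u$ and $\beta u'$ at $x_l$ and, on the finite interval, then at $x_r$. The boundary conditions are $\U_mq=f_m$, where the $\U_m$ are the rows of $\U u=(a:b)\tr u$. The matrix $(a:b)$ has full rank, and it is
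\[
(a_0\ \ a_1)\quad(\text{half line},\ m=0),\qquad
\begin{pmatrix}a_{11}&a_{12}&b_{11}&b_{12}\\a_{21}&a_{22}&b_{21}&b_{22}\end{pmatrix}\quad(\text{interval},\ m=0,1).
\]
Let $\Dom L$ be the Banach space of those $u$ with $\U u=0$ and $\|u\|_1+\|u'\|_1+\|Lu\|_1<\infty$.

\begin{definition}\label{def:par}
The problem is \emph{parabolic} if there is a $\vartheta>0$ with the following property. For each $\epsilon>0$ and each $q_0\in L^1(\D)$ vanishing outside $\D_\epsilon$, there is a holomorphic map $q$ from $\{0<|t|<1,\ |\arg t|<\vartheta\}$ to $\Dom L$ such that $q_t=Lq$, $\|q(t)-q_0\|_1\to0$ as $t\to0$, and
\[
\|q(t)\|_1+|t|^{1/2}\|q_x(t)\|_1\le C_\epsilon\|q_0\|_1,
\]
with $C_\epsilon$ independent of $q_0$ and $t$.
\end{definition}
On the whole line this asks for a holomorphic semigroup on $L^1$ with the gradient estimate of the heat equation. Keeping the data away from $\partial\D$ leaves room for irregular boundary conditions.

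\begin{definition}\label{def:valid}
The representation \eqref{rep} is \emph{valid} if the following hold for large $r$ and all data.
\begin{enumerate}
\item The improper integral converges for $x\in\D$ and $0<t<T$. It satisfies $q_t=Lq+f$ for each $t$ and almost every $x$, and it tends to zero at the infinite ends of $\D$.
\item As $t\to0^+$, $q\to q_0$ at the Lebesgue points of $q_0$ and in each $L^1(\D_\epsilon)$.
\item The boundary conditions hold for $0<t<T$ if $f$ and $f_m$ are of Gevrey order two in $t\in(0,T)$, for instance analytic or zero.
\end{enumerate}
\end{definition}
The restriction in the last item is removed or weakened for the usual boundary conditions in Theorems~\ref{thm:hl} and~\ref{thm:cases}.

\begin{definition}\label{def:PB}
A \emph{tangent medium} is a weak-$*$ limit $(W,P)\in L^\infty(\R)^2$ of the functions $(w_j,p_j)(\xi)=(w,p)(x_j+h_j\xi)$, extended by zero, where $h_j\to0^+$, $x_j\in\D$ and $\inf_jd(x_j)>0$. A \emph{mode} is a nonzero bounded solution on $\R$ of
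\[
U'=PV,\qquad V'=\lambda_*WU,\qquad|\lambda_*|=1 .
\]
Let $\mathcal N_k$ be the space of solutions of \eqref{ode} with $u$ and $u'$ bounded. Let $\delta(k)$ be the modulus of the determinant of $(a:b)$ restricted to $\tr\mathcal N_k$, in an orthonormal basis. Our two conditions are:
\begin{itemize}
\item[{\rm(P)}] For some $\theta\in(0,\pi/4)$, no tangent medium has a mode with $|\arg\lambda_*|\le\pi-2\theta$.
\item[{\rm(B)}] For some $\theta\in(0,\pi/4)$, $\log\delta(k)=o(|k|)$ as $k\to\infty$ in $\Sigma_\theta$.
\end{itemize}
\end{definition}
On the half line, (P) implies that $\dim\mathcal N_k=1$ for large $k\in\Sigma_\theta$ (Lemma~\ref{lem:dich}), so that $\delta$ is defined. Both conditions persist when $\theta$ is increased, and we use one $\theta$ for both.

\begin{definition}\label{def:acc}
For $|k|^2>\sup|\gamma|$, using principal square roots, let
\[
\mu=(\alpha\beta)^{-1/2},\qquad Z=\beta\mu,\qquad\mathfrak n=\mu\sqrt{1+\gamma/k^2},\qquad\zeta=\log(\beta\mathfrak n),
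\]
with any locally bounded measurable logarithm. Put
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\mathcal T_0^{(a,b)}=\exp\Big(kJ\int_a^b\mathfrak n\Big),\quad N_j=\frac{k\mathfrak n\zeta^j}{j!}J\sigma^j,
\]
and, for $n\ge1$,
\[
\mathcal T_n^{(a,b)}=\sum_{m=1}^n\ \sum_{\substack{j_1+\dots+j_m=n\\ j_1,\dots,j_m\ge1}}\ \int_{a<y_1<\dots<y_m<b}\mathcal T_0^{(y_m,b)}N_{j_m}(y_m)\cdots\mathcal T_0^{(y_1,y_2)}N_{j_1}(y_1)\mathcal T_0^{(a,y_1)}\,d\mathbf y .
\]
The \emph{accumulation functions} $\mathcal C_n^{(a,b)}(k)$ and $\mathcal S_n^{(a,b)}(k)$ form the first row of
\[
\mathcal A_n=\sum_{i+j+m=n}\frac{\zeta(b)^i(-\zeta(a))^j}{2^{i+j}\,i!\,j!}\,\sigma^i\,\mathcal T_m^{(a,b)}\sigma^j .
\]
\end{definition}

\begin{lemma}\label{lem:acc}
Let $[a,b]\subset\overline\D$, $S=\sup_{[a,b]}|\zeta|$ and $N=|k|\int_a^b|\mathfrak n|$. For $n\ge2$,
\[
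|\mathcal C_n^{(a,b)}|,\ |\mathcal S_n^{(a,b)}|\le\sqrt n\,e^{N\sqrt n}\,(2S/\log n)^n .
\]
With $Q=\operatorname{diag}(e^{-\zeta/2},ke^{\zeta/2})$, the matrix
\begin{equation}\label{T}
\T^{(a,b)}(k)=Q(b)\sum_{n=0}^\infty\begin{pmatrix}\mathcal C_n^{(a,b)}&\mathcal S_n^{(a,b)}\\-(-1)^n\mathcal S_n^{(a,b)}&(-1)^n\mathcal C_n^{(a,b)}\end{pmatrix}Q(a)^{-1}
\end{equation}
carries $(u,\beta u')^\top$ from $a$ to $b$ for solutions of \eqref{ode}. If $\zeta$ is absolutely continuous, we recover the functions of \cite{FD}:
\begin{equation}\label{old}
\mathcal C_n^{(a,b)}=\frac1{2^n}\int_{a=y_0<\dots<y_{n+1}=b}\ \prod_{j=1}^n\zeta'(y_j)\,\cos\Big(k\sum_{j=0}^n(-1)^j\int_{y_j}^{y_{j+1}}\mathfrak n\Big)d\mathbf y,
\end{equation}
and likewise for $\mathcal S_n^{(a,b)}$, with a sine.
\end{lemma}
The proof is in Appendix~\ref{app:der}. We set $\T^{(b,a)}=(\T^{(a,b)})^{-1}$.

\section{The whole-line problem}\label{sec:wl}
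Without integrability at infinity, the terms of \eqref{T} need not have normalized limits as $b\to\infty$, so we sum the series first. Fix $x_0\in\overline\D$. At each infinite end of $\D$, define
\begin{equation}\label{upm}
H_\pm(k)=\lim_{b\to\pm\infty}\frac{(\T^{(x_0,b)})^*\,\T^{(x_0,b)}}{\|\T^{(x_0,b)}\|^2},\qquad
\begin{pmatrix}u_\pm\\ \beta u_\pm'\end{pmatrix}(x)=\T^{(x_0,x)}\mathbf v_\pm,\qquad0\ne\mathbf v_\pm\in\ker H_\pm .
\end{equation}
Under (P) and for large $k\in\Sigma_\theta$, the limits have rank one and are attained exponentially fast (Lemma~\ref{lem:dich}). The choice of $\mathbf v_\pm$ cancels from $\Phi/\Delta$. We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum.

\begin{theorem}\label{thm:wl}
The problem \eqref{pde} on $\R$ is parabolic if and only if {\rm(P)} holds. In that case \eqref{rep} is valid, with
\[
\Psi(k,x,y)=u_-(x\wedge y)\,u_+(x\vee y),\qquad\Delta(k)=\beta(u_-'u_+-u_-u_+').
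\]
\end{theorem}
\begin{proof}
Appendices~\ref{app:der}--\ref{app:sol} prove sufficiency and validity. Appendix~\ref{app:nec} proves necessity.
\end{proof}

\subsection{A note about Condition (P)}\label{sec:P}
This section applies to all three domains. The \emph{even extension} of the medium is obtained by reflecting $\alpha,\beta,\gamma,\rho$ across the endpoints until $\R$ is covered. Let $\Theta=\operatorname{ess\,sup}|\arg(\alpha\beta)|$ and $[s]_-=\max(-s,0)$.

\begin{theorem}\label{thm:P}
Condition {\rm(P)} implies $\Theta<\pi/2$. Conversely, we have the following.
\begin{enumerate}
\item The medium and its even extension satisfy {\rm(P)} if $\Theta<\pi/2$ and, with $I$ ranging over intervals,
\begin{equation}\label{twopt}
\lim_{h\to0^+}\ \sup_{I\subset\D,\,|I|=h}\ \frac1{h^2}\int_I\int_I\big[\Re(\alpha(x)\beta(y))\big]_-\,dx\,dy=0 .
\end{equation}
In particular, \eqref{twopt} holds if $|\arg(\alpha(x)\beta(y))|\le\pi/2$ whenever $|x-y|$ is small.
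\item For each $\omega>\pi/2$, there is a smooth medium on $\R$ with $\rho=1$, $\alpha\beta\equiv1$, $\gamma=0$ and $|\arg(\alpha(x)\beta(y))|\le\omega$ for all $x,y$, for which {\rm(P)} fails. Moreover, no realization of its operator $L$ generates a $C_0$-semigroup on $L^1(\R)$.
\item Let $(w,p)$ be a uniform limit of step functions, each having its jumps a positive distance apart. For instance, $w$ and $p$ may have bounded variation. Then {\rm(P)} holds if and only if $\Theta<\pi/2$ and
\[
\inf_{x\in\D_\epsilon}\big|1+Z(x+)/Z(x-)\big|>0\qquad\text{for each }\epsilon>0 .
\]
In that case the even extension satisfies {\rm(P)} too.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:P}.
\end{proof}

\begin{rem}
Suppose $\Theta<\pi/2$. Then \eqref{twopt} holds if one of $\alpha,\beta$ is positive. It holds if $e=\beta/|\beta|$ has uniformly vanishing mean oscillation, since the integrand is at most $C|e(x)-e(y)|$. It also holds under the hypotheses of \cite{FD}. There $\log Z$ is bounded and uniformly continuous, so we may take $\rho=1$, and $\alpha(x)\beta(y)=Z(y)/(Z(x)\mu(x)\mu(y))$ has argument at most $\Theta+o(1)$ in modulus. Part~3 admits coefficients that change sign, such as $\beta=1/\alpha$ equal to $1$ for $x<0$ and to $-2$ for $x>0$.
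\end{rem}

\section{The half-line problem}\label{sec:hl}
On $\D=(x_l,\infty)$ we add to \eqref{pde} the condition $a_0q(x_l,t)+a_1(\beta q_x)(x_l,t)=f_0(t)$.

\begin{theorem}\label{thm:hl}
The half-line problem is parabolic if and only if {\rm(P)} and {\rm(B)} hold. In that case \eqref{rep} is valid, with $\mathcal B_0=u_+$ and
\[
\Delta=a_0u_+(x_l)+a_1(\beta u_+')(x_l),\qquad
\Psi=\big(a_0\T_{12}^{(x_l,x\wedge y)}-a_1\T_{11}^{(x_l,x\wedge y)}\big)u_+(x\vee y).
\]
Here $\delta=|\Delta|/|\tr u_+|$. If the even extension satisfies {\rm(P)}, then {\rm(B)} holds for every $(a_0,a_1)\ne(0,0)$, and the boundary condition holds for all data in Assumption~\ref{A2}.
\end{theorem}
\begin{proof}
See Appendices~\ref{app:der}--\ref{app:nec}, and Appendix~\ref{app:B} for the last statement.
\end{proof}

\subsection{Example: Heat flow with rough advection}\label{sec:adv}
Consider $q_t=(A(x)q_x)_x-v(x)q_x$, where $A$ and $v$ are real, bounded and measurable, and $\inf A>0$. Take $\rho=\exp(-\int_{x_l}^xv/A)$, $\alpha=1/\rho$ and $\beta=\rho A$. Then $w=1$ and $p=1/A$. Theorems~\ref{thm:P} and~\ref{thm:hl} give the solution for every boundary condition, with no decay of $v$ and no regularity of $A$.

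\section{The finite-interval problem}\label{sec:fi}
On $\D=(x_l,x_r)$ we add to \eqref{pde} the conditions $\U_0q=f_0$ and $\U_1q=f_1$. Let $\ab{ij}$ be the minor formed by columns $i$ and $j$ of $(a:b)$, and let $\T=\T^{(x_l,x_r)}$.

\begin{theorem}\label{thm:fi}
The finite-interval problem is parabolic if and only if {\rm(P)} and {\rm(B)} hold. In that case \eqref{rep} is valid, with
\begin{align*}
\Delta&=\ab{12}+\ab{34}+\ab{13}\T_{12}+\ab{14}\T_{22}-\ab{23}\T_{11}-\ab{24}\T_{21},\\
\mathcal B_{2-j}&=(-1)^j\big(-a_{j1}\T_{12}^{(x_l,x)}+a_{j2}\T_{11}^{(x_l,x)}+b_{j1}\T_{12}^{(x,x_r)}+b_{j2}\T_{22}^{(x,x_r)}\big),\qquad j=1,2,\\
\Psi&=-\mathbf 1_{y<x}\,\Delta\,\T_{12}^{(y,x)}+\sum_{j=1}^2\mathcal B_{j-1}(k,x)\big(b_{j1}\T_{12}^{(y,x_r)}+b_{j2}\T_{22}^{(y,x_r)}\big).
\end{align*}
Here $\delta=|\Delta|\,(2+\|\T\|^2)^{-1/2}$.
\end{theorem}
\begin{proof}
See Appendices~\ref{app:der}--\ref{app:nec}.
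\end{proof}

\subsection{The Boundary Cases}\label{sec:cases}
Wherever the coefficients are smooth enough, let $\mathfrak u=2Z'/(\mu Z)$, $\mathfrak r_0=1$, and
\begin{equation}\label{rec}
2\mathfrak r_{j+1}=\frac{\mathfrak r_j'}\mu+\frac{\mathfrak u\mathfrak r_j}2-\sum_{i=1}^j\mathfrak r_i\mathfrak r_{j+1-i}-\gamma\,\mathbf 1_{j=1}.
\end{equation}
From the endpoint values we form the numbers
\[
\mathfrak d_j=(-1)^j\ab{14}(Z\mathfrak r_j)(x_r)-\ab{23}(Z\mathfrak r_j)(x_l)+\ab{13}\mathbf 1_{j=1}.
\]

\begin{theorem}\label{thm:cases}
Suppose that the even extension satisfies {\rm(P)}.
\begin{enumerate}
\item If $\ab{24}=\ab{14}=\ab{23}=\ab{13}=0$, the problem is not parabolic.
\item Suppose these four minors do not all vanish, and that $\ab{24}\ne0$ or $\ab{14}\ab{23}=0$. Then the problem is parabolic, and the boundary conditions hold for all data in Assumption~\ref{A2}.
\item Suppose $\ab{24}=0$ and $\ab{14}\ab{23}\ne0$. If the coefficients are smooth near the endpoints and $\mathfrak d_j$ is the first nonzero term of its sequence, the problem is parabolic. The boundary conditions hold if $f$ is $C^{n-1,1}$ and the $f_m$ are $C^{n'-1,1}$ in $t\in[0,T]$, where $2n\ge j+1$ and $2n'\ge j+2$. Instead of smoothness, it suffices that $Z$ (for $j=0$), or $Z$ and $\mathfrak u$ (for $j=1$), be absolutely continuous near the endpoints.
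\item If the minors are as in part~3 and the coefficients are analytic at both endpoints, the problem is parabolic if and only if some $\mathfrak d_j$ is nonzero.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\begin{rem}
Our boundary matrix is that of \cite{FD} with columns $2$ and $4$ divided by $\beta(x_l)$ and $\beta(x_r)$. In the notation of that paper, $\mathfrak d_0=\mu(x_l)\mu(x_r)m_{\mathfrak c_0}$ and, if this vanishes, $\mathfrak d_1=\mu(x_l)\mu(x_r)(m_{\mathfrak s}-m_{\mathfrak c_1}\mathfrak u_+/8)$. Thus its four Boundary Cases are part~2 and the cases $j=0,1$ of part~3, with the same regularity of the data.
\end{rem}

\subsection{Example: Degenerate boundary conditions}
Consider $q_t=q_{xx}+\gamma(x)q$ on $(0,1)$, with $q(0,t)=q(1,t)$ and $q_x(0,t)=-q_x(1,t)$. Let $\gamma$ be bounded, and smooth near the endpoints. Then $\mathfrak d_0=\mathfrak d_1=0$, so the problem lies outside the four cases of \cite{FD}. Since $\mathfrak d_2=(\gamma(0)-\gamma(1))/2$, it is parabolic and solved by \eqref{rep} whenever $\gamma(0)\ne\gamma(1)$. For constant $\gamma$, on the other hand, $\Delta\equiv0$.

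\appendix
\section{Derivations}\label{app:der}
\begin{proof}[Proof of Lemma~\ref{lem:acc}]
For $z\in\C$, let $\mathcal T(z)$ be the propagator from $a$ to $b$ of
\[
X'=k\mathfrak nJe^{z\zeta\sigma}X=\Big(k\mathfrak nJ+\sum_{j\ge1}z^jN_j\Big)X .
\]
For $z=1$ this is \eqref{ode}, with $X=(u,\beta u'/k)^\top$. Since $\zeta$ is bounded on $[a,b]$, $\mathcal T$ is entire. Iterating Duhamel's formula shows that its Taylor coefficients are the $\mathcal T_n^{(a,b)}$. Hence
\[
\mathcal A(z)=e^{z\zeta(b)\sigma/2}\,\mathcal T(z)\,e^{-z\zeta(a)\sigma/2}=\sum_n\mathcal A_nz^n .
\]
By Gronwall's inequality, the operator norm of $\mathcal A(z)$ is at most $\exp(S|z|+Ne^{S|z|})$. Cauchy's estimate on the circle $2S|z|=\log n$ gives the stated bound.

From $J\sigma=-\sigma J$ we get $J\mathcal A(z)J^{-1}=\mathcal A(-z)$. Thus $\sigma^n\mathcal A_n$ commutes with $J$, so it equals $\mathcal C_nI+\mathcal S_nJ$. Setting $z=1$ gives \eqref{T}. If $\zeta$ is absolutely continuous, then $\partial_b\mathcal A=(k\mathfrak nJ+z\zeta'\sigma/2)\mathcal A$. We iterate Duhamel's formula for this equation and move each $\sigma$ to the left, using $e^{sJ}\sigma=\sigma e^{-sJ}$. This gives \eqref{old}.
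\end{proof}

For each of the three problems, put $G=\Psi/\Delta$ and $B_m=\mathcal B_m/\Delta$. Substitution, using $\det\T=1$ and $\T^{(x,x_r)}\T^{(x_l,x)}=\T$, shows the following. The function $B_m$ solves \eqref{ode}, with $\U_jB_m=\mathbf 1_{j=m}$. The function $G(k,\cdot,y)$ solves \eqref{ode} away from $y$ and satisfies $\U G=0$. It is continuous at $y$, where $\beta G_x$ jumps by $-1$. Therefore
\[
R(\lambda)g=\int_\D G(k,\cdot,y)\frac{g(y)}{\alpha(y)}\,dy\qquad\text{satisfies}\qquad(\lambda-L)R(\lambda)g=g,\quad\U R(\lambda)g=0 .
\]
On the interval, $\tr\mathcal N_k$ is the graph of $\T$, and $\det(I+\T^*\T)=2+\|\T\|^2$. This gives the formula for $\delta$.

Let $\Gamma_0$ and $\Gamma$ be the images under $\lambda=-k^2$ of $\partial\Omega$ and of the boundary of $\Sigma_\theta\cap\{|k|\ge r\}$, both oriented upward. Then \eqref{rep} reads
\begin{equation}\label{lap}
q=\frac1{2\pi i}\int_{\Gamma_0}\Big[R(\lambda)\big(e^{\lambda t}q_0+I_f\big)+\sum_mB_mI_{f_m}\Big]d\lambda,\qquad I_g=\int_0^te^{\lambda(t-s)}g(s)\,ds .
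\end{equation}

\section{Proofs: the solution expressions are well defined}\label{app:wd}
The positive constants $C,c$ may change from line to line, but they never depend on $k$. For a solution of \eqref{ode}, put $Y=(u,\beta u'/(\rho|k|))^\top$. Then
\begin{equation}\label{sys}
Y_1'=|k|\,p\,Y_2,\qquad Y_2'=\frac{\lambda-\gamma}{|k|}\,w\,Y_1-\frac{\rho'}\rho Y_2 .
\end{equation}
Hence there is a $C_0$, depending only on the coefficients, such that for $|k|\ge1$ and $x,y\in\overline\D$,
\begin{equation}\label{gron}
|Y(x)|\le e^{C_0|k||x-y|}|Y(y)| .
\end{equation}

\begin{lemma}\label{lem:dich}
Assume {\rm(P)}, and let $\eta>0$ be small. There are $C,c$, depending on $\eta$, such that the following hold for large $k\in\Sigma_\theta$. For each solution, and $a\le x\le b$ in $\D_\eta$,
\begin{equation}\label{three}
|Y(x)|\le Ce^{-c|k|(x-a)}|Y(a)|+Ce^{-c|k|(b-x)}|Y(b)| .
\end{equation}
There are nonzero solutions $u_\pm$ such that, for $y\le x$ in $\D_\eta$,
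\begin{equation}\label{dich}
\frac{|Y_+(x)|}{|Y_+(y)|}+\frac{|Y_-(y)|}{|Y_-(x)|}\le Ce^{-c|k|(x-y)},\qquad|\det(Y_-,Y_+)(x)|\ge c\,|Y_-(x)||Y_+(x)| .
\end{equation}
At an infinite end of $\D$, the solution that decays there is given by \eqref{upm}.
\end{lemma}
\begin{proof}
We claim that for some large $A$, every solution satisfies
\begin{equation}\label{grow}
\max_{|y-x|\le A/|k|}|Y(y)|\ge e\,|Y(x)|\qquad(x\in\D_\eta,\ k\in\Sigma_\theta,\ |k|\ge A^2).
\end{equation}
Otherwise, taking $A=j$, we find $k_j$, $x_j$ and solutions with $|Y_j(x_j)|=1$, such that $|Y_j(x_j+\xi/|k_j|)|\le e$ for $|\xi|\le j$. By \eqref{sys} these functions of $\xi$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly, $\lambda_j/|\lambda_j|$ converges, and the rescaled coefficients converge weak-$*$ to a tangent medium. Passing to the limit in the integral form of \eqref{sys} produces a mode, contrary to (P).

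Let $h=A/|k|$ and $Y\ne0$. Starting from $x$, use \eqref{grow} to take steps of length at most $h$, each multiplying $|Y|$ by at least $e$. Stop on coming within $h$ of $a$ or $b$. This must happen, since $Y$ is bounded on $[a,b]$. If we stop near $a$ after $n$ steps, then $n\ge(x-a)/h-1$, and $|Y(x)|\le e^{-n}e^{C_0A}|Y(a)|$ by \eqref{gron}. The other case is symmetric, and \eqref{three} follows.

Next, let $h=A'/|k|$, where $Ce^{-cA'}\le1/4$ for the constants in \eqref{three}, and let $b-h$ and $b$ lie in $\D_\eta$. The propagator of \eqref{sys} from $b-h$ to $b$ has determinant $\rho(b-h)/\rho(b)\le4$. So some nonzero solution has $|Y(b)|\le2|Y(b-h)|$. Apply \eqref{three} on $[y,b]$ at the point $b-h$, and absorb the last term. This gives $|Y(b)|\le Ce^{-c|k|(b-y)}|Y(y)|$ for $y\le b-h$, and hence for all $y\le b$ by \eqref{gron}. Inserting this in \eqref{three} yields $|Y(x)|\le Ce^{-c|k|(x-y)}|Y(y)|$ for $y\le x\le b$. To obtain $Y_+$, let $b$ be the right endpoint of $\D_\eta$. If there is none, normalize at a fixed point and let $b\to\infty$ along a subsequence. The construction of $Y_-$ is symmetric.

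Normalize $|Y_\pm(x)|=1$, and put $s=|\det(Y_-,Y_+)(x)|$. Then $Y_-(x)$ is within $s$ of $zY_+(x)$ for some $|z|\le1$. One of the points $x\pm A''/|k|$ lies in $\D_\eta$, and by symmetry we may assume it is the right one. Evaluating $Y_-$ there gives
\[
C^{-1}e^{cA''}\le Ce^{-cA''}+e^{C_0A''}s .
\]
For a large fixed $A''$, this bounds $s$ from below, which proves \eqref{dich}.

At the end $+\infty$, $Y_+$ decays and every independent solution grows, at a rate of at least $c|k|$. For large $k$ this rate dominates that of $\rho^{\pm1}$. Let $\mathbf v,\mathbf v^\perp$ be an orthonormal basis with $\mathbf v$ parallel to $(u_+,\beta u_+')^\top(x_0)$. Then $|\T^{(x_0,b)}\mathbf v|/|\T^{(x_0,b)}\mathbf v^\perp|$ tends to zero exponentially in $b$. Thus $H_+$ exists and is the orthogonal projection onto $\mathbf v^\perp$. The end $-\infty$ is symmetric.
\end{proof}

Condition (P) gives no uniform constants near $\partial\D$. The next lemma crosses a thin boundary layer using only \eqref{gron}.

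\begin{lemma}\label{lem:G}
Assume {\rm(P)} and, if $\D\ne\R$, {\rm(B)}. For large $k\in\Sigma_\theta$, $G$ and $B_m$ are continuous in $k$, and holomorphic in the interior. Uniformly in $x$ and $y$,
\begin{equation}\label{glob}
|G|+|G_x|\le e^{o(|k|)}|\alpha(y)|e^{-|x-y|},\qquad|B_m|+|B_m'|\le e^{o(|k|)} .
\end{equation}
For each $\epsilon>0$ there are $C,c$ such that, for large $k\in\Sigma_\theta$,
\begin{align}
|k||G|+|G_x|&\le C|\alpha(y)|e^{-c|k||x-y|}&&\text{if }x\in\D_\epsilon\text{ or }y\in\D_\epsilon,\label{intG}\\
|B_m|+|B_m'|&\le Ce^{-c|k|d(x)}&&\text{if }x\in\D_\epsilon.\label{intB}
\end{align}
\end{lemma}
\begin{proof}
By (B), $|\tr B_m|\le C/\delta=e^{o(|k|)}$. Use \eqref{gron} outside $\D_\eta$ and \eqref{three} inside it, letting $b\to\infty$ on the half line. This bounds the vector $Y$ of $B_m$ by $e^{C_0\eta|k|+o(|k|)}$ on $\overline\D$. As $\eta$ is arbitrary, the second bound in \eqref{glob} follows. Then \eqref{three} on $\D_{\epsilon/2}$ gives \eqref{intB}.

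Take $\eta<\epsilon/2$. Let $G_0$ be the quotient $\Psi/\Delta$ of Theorem~\ref{thm:wl}, formed with the solutions $u_\pm$ that Lemma~\ref{lem:dich} provides for $\D_\eta$. Then
\[
\frac{|k||G_0|+|G_{0,x}|}{|\alpha(y)|}\le CE(x,y),\qquad E(x,y)=\frac{|Y_-(x\wedge y)||Y_+(x\vee y)|}{|\det(Y_-,Y_+)(y)|}.
\]
On the whole line $G=G_0$, and \eqref{dich} gives the bounds. In general, \eqref{gron} and \eqref{dich} give
\begin{equation}\label{E1}
E\le C_\eta e^{2C_0\eta|k|}e^{-|x-y|}\qquad(x,y\in\overline\D).
\end{equation}

Suppose $x$ or $y$ is in $\D_\epsilon$. Let $[a,b]$ be the part of the segment between them that lies in $\D_{\epsilon/2}$, so that $b-a\ge|x-y|/2$. By \eqref{dich}, $|Y_\pm|$ are monotone on $\D_\eta$ up to a factor $C_\eta$. Applying \eqref{three} for $\D_{\epsilon/2}$ at the midpoint of $[a,b]$ therefore gives $|Y_+(b)|\le C_\eta e^{-c|k|(b-a)/2}|Y_+(a)|$, where $c$ does not depend on $\eta$. The symmetric bound holds for $Y_-$. If one of $x,y$ lies outside $\D_\eta$, we lose a factor $e^{C_0\eta|k|}$, but then $|x-y|\ge\epsilon/2$. Thus, for small $\eta$,
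\begin{equation}\label{E2}
E\le C_\eta e^{-c|k||x-y|}\qquad(x\in\D_\epsilon\text{ or }y\in\D_\epsilon).
\end{equation}
Now
\begin{equation}\label{corr}
G=G_0-\sum_mB_m(k,x)\,\U_mG_0(k,\cdot,y),\qquad|\U_mG_0|\le C|\alpha(y)|\max_{x'\in\partial\D}E(x',y).
\end{equation}
If $x$ or $y$ is in $\D_\epsilon$, the corresponding factor in the sum is exponentially small, by \eqref{intB} or \eqref{E2}. The other factor is at most $e^{2C_0\eta|k|+o(|k|)}$. For small $\eta$, the sum and its $x$-derivative are thus at most $C|\alpha(y)|e^{-c|k|(d(x)+d(y))}$. Since here $|x-y|\le C_\epsilon(d(x)+d(y))$, this proves \eqref{intG}. If neither point is in $\D_\epsilon$, then $|x-y|$ is bounded, and \eqref{glob} follows from \eqref{E1} and \eqref{corr}, as $\eta$ is arbitrary.

A solution in $\mathcal N_k$ with $\U u=0$ vanishes. Hence $F(k)-F(k')=(\lambda'-\lambda)R(\lambda)F(k')$, both for $F=G(\cdot,\cdot,y)$ and for $F=B_m$. With \eqref{glob}, this identity gives continuity in $k$, and then complex differentiability.
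\end{proof}

We fix $r$ so large that holomorphy and \eqref{glob} hold for $|k|\ge r$. By Cauchy's theorem, $r$ may be increased whenever an estimate requires it.

\begin{lemma}\label{lem:contour}
For $x\in\D$ and $0<t<T$, the integral \eqref{lap} converges, and $\Gamma_0$ may be replaced by $\Gamma$. If one of the data $g=f,f_m$ is $C^{n-1,1}$ in $t$, then on $\Gamma$ we may replace $I_g$ by
\[
\tilde I_g=I_g+\sum_{j<n}\frac{g^{(j)}(t)}{\lambda^{j+1}}=O(|\lambda|^{-n-1}),\qquad\text{and}\qquad\frac1{2\pi i}\int_\Gamma\tilde I_g\,d\lambda=g(t).
\]
\end{lemma}
\begin{proof}
By \eqref{intG}, $|R(\lambda)g(x)|\le C|\lambda|^{-1/2}\|g\|_1$, and $B_m(k,x)$ is exponentially small. On the arcs $|\lambda|=\Lambda$ between the two contours, $\int|e^{\lambda s}||d\lambda|\le C\min(\Lambda,1/s)$. So these arcs contribute $O(\Lambda^{-1/2}\log\Lambda)$. On $\Gamma$ the integrand is $O(|\lambda|^{-3/2})$. The terms added to $I_g$ contribute functions that are holomorphic and $O(|\lambda|^{-3/2})$ to the right of $\Gamma$, so their integrals vanish. Integration by parts gives
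\[
\tilde I_g=e^{\lambda t}\sum_{j<n}\frac{g^{(j)}(0)}{\lambda^{j+1}}+\frac1{\lambda^n}\int_0^te^{\lambda(t-s)}\,dg^{(n-1)}(s).
\]
This is $O(|\lambda|^{-n-1})$ as $\lambda\to\infty$ on or to the left of $\Gamma$, locally uniformly in $t>0$. Closing the contour to the left picks up the residue $g(t)$ at $\lambda=0$.
\end{proof}

\section{Proofs: the solution expressions solve the problems}\label{app:sol}
In this appendix we assume (P) and, if $\D\neq\R$, (B).

\begin{lemma}
The function \eqref{rep} satisfies item~1 of Definition~\ref{def:valid}.
\end{lemma}
\begin{proof}
Let $\hat q$ be the integrand of \eqref{lap} with each $I_g$ replaced by $\tilde I_g$, for $n=1$. Since $\partial_tI_g=\lambda\tilde I_g$, differentiating the integral over $\Gamma$ before this replacement gives $q_t=\frac1{2\pi i}\int_\Gamma\lambda\hat q\,d\lambda$. This is justified because $\lambda\hat q$ and $\hat q_x$ are $O(|\lambda|^{-3/2})$ on $\D_\epsilon$. Further,
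\[
L\hat q=\lambda\hat q-e^{\lambda t}q_0-\tilde I_f
\]
is integrable over $\Gamma$ with values in $L^1_{\rm loc}(\D)$. As $\int_\Gamma e^{\lambda t}d\lambda=0$, Lemma~\ref{lem:contour} gives $Lq=q_t-f$. Decay at infinity follows from \eqref{intG}, \eqref{intB} and dominated convergence.
\end{proof}

\begin{lemma}
The function \eqref{rep} satisfies item~2 of Definition~\ref{def:valid}, and the problem is parabolic.
\end{lemma}
\begin{proof}
On $\Gamma$ we have $I_g=O(\min(t,|\lambda|^{-1}))$. So $f$ and $f_m$ contribute $O(t^{1/2})$, both uniformly on $\D_\epsilon$ and in $L^1(\D_\epsilon)$. The remaining part of $q$ is $\int_\D K_t(x,y)q_0(y)\,dy$, where
\[
K_t(x,y)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}\,\frac{G(k,x,y)}{\alpha(y)}\,d\lambda .
\]
We allow complex $t$ with $|t|<1$ and $|\arg t|<\vartheta$, where $0<\vartheta<\pi/2-2\theta$. Replace $r$ by $\varrho=r+|t|^{-1/2}+c|x-y|/(4|t|)$, with $c$ from \eqref{intG}. If $x$ or $y$ is in $\D_\epsilon$, we obtain
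\begin{equation}\label{gauss}
|K_t(x,y)|\le C\varrho\,e^{\varrho^2|t|-c\varrho|x-y|}\le C|t|^{-1/2}e^{-c'|x-y|^2/|t|}.
\end{equation}
Since $(\lambda-L)1=\lambda-\gamma$, we have $\lambda R(\lambda)1=1+R(\lambda)\gamma-\sum_mB_m\U_m1$. On $\D_\epsilon$ this is $1+O(|\lambda|^{-1})$, and so $\int_\D K_t(x,y)\,dy=1+O(|t|)$ there. For $x\in\D_\epsilon$ it follows that
\[
\Big|\int_\D K_tq_0\,dy-q_0(x)\Big|\le C\int_\D|t|^{-1/2}e^{-c'|x-y|^2/|t|}|q_0(y)-q_0(x)|\,dy+C|t||q_0(x)| .
\]
The right-hand side tends to zero at Lebesgue points and in $L^1$.

Now let $q_0$ vanish outside $\D_\epsilon$. By \eqref{intG}, $|k|^2\|R(\lambda)q_0\|_1+|k|\|(R(\lambda)q_0)'\|_1\le C\|q_0\|_1$. Therefore $\frac1{2\pi i}\int_\Gamma e^{\lambda t}R(\lambda)q_0\,d\lambda$ converges in $\Dom L$, is holomorphic in $t$, and solves $q_t=Lq$. Using the radius $r+|t|^{-1/2}$ gives the estimate of Definition~\ref{def:par}. Convergence to $q_0$ in $L^1(\D_{\epsilon/2})$ was just shown, and on the rest of $\D$ it follows from \eqref{gauss}.
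\end{proof}

\begin{lemma}\label{lem:bc}
The function \eqref{rep} satisfies item~3 of Definition~\ref{def:valid}. The boundary conditions also hold if $f$ is $C^{n-1,1}$, the $f_m$ are $C^{n'-1,1}$, and, uniformly in $x$ and $y$,
\[
|G|+|G_x|\le C|\alpha(y)||k|^{2n-1},\qquad|B_m|+|B_m'|\le C|k|^{2n'-1}.
\]
\end{lemma}
\begin{proof}
By \eqref{glob}, the integral over $\Gamma$ that contains $q_0$ converges uniformly up to $\partial\D$, together with its flux. So $\U$ annihilates it. Under the polynomial bounds, the other terms converge in the same way once $I_g$ is replaced by $\tilde I_g$. Then $\U_mq=\frac1{2\pi i}\int_\Gamma\tilde I_{f_m}d\lambda=f_m(t)$.

For Gevrey data, fix $t$. Split each datum using a cutoff of Gevrey order two, compactly supported in $(0,T)$ and equal to $1$ near $t$. For the part $g$ that vanishes near $t$, we have $I_g=\tilde I_g=O(e^{-c|\lambda|})$ on $\Gamma$, and the argument above applies by \eqref{glob}. For the compactly supported part we stay on $\Gamma_0$. The function $\int_t^Te^{\lambda(t-s)}g(s)\,ds$ is $O(|\lambda|^{-1})$ for $\Re\lambda\ge0$. By Cauchy's theorem, for $x\in\D$ we may thus replace $I_g$ by $e^{\lambda t}\hat g(\lambda)$, where $\hat g$ is the Laplace transform. Repeated integration by parts gives $\hat g=O(e^{-c|k|})$ on $\Gamma_0$. By \eqref{glob} the integral and its flux now converge uniformly up to $\partial\D$, and Laplace inversion gives $\U_mq=f_m(t)$.
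\end{proof}

\section{Proofs: the conditions are necessary}\label{app:nec}
Let the problem be parabolic. We may assume $\vartheta<\pi/2$, and we put $\theta=(\pi-\vartheta)/4$. For $k\in\Sigma_\theta$, one of the two points $\tau=\frac12e^{\pm3i\vartheta/4}$ satisfies $\Re(\lambda\tau)\ge c|k|^2$. Given $q_0$ vanishing outside $\D_\epsilon$, let $u=\int_0^\tau e^{-\lambda t}q(t)\,dt$. This improper integral converges in $\Dom L$, and for $|k|\ge1$,
\begin{equation}\label{quasi}
(\lambda-L)u=q_0-e^{-\lambda\tau}q(\tau),\qquad|k|^2\|u\|_1+|k|\|u'\|_1+|\tr u|\le C_\epsilon\|q_0\|_1 .
\end{equation}
We used that the trace is bounded on $\Dom L$.

\begin{lemma}\label{lem:necP}
A parabolic problem satisfies {\rm(P)}.
\end{lemma}
\begin{proof}
Let $(W,P)$ be the tangent medium along $x_j,h_j$. Suppose it has a mode $(U,V)$ with $|\arg\lambda_*|\le\pi-2\theta$. Fix $g\in C_c(\R)$, and write $x=x_j+h_j\xi$. Apply \eqref{quasi} with $\lambda=\lambda_*/h_j^2$ and $q_0(x)=h_j^{-2}g(\xi)/w(x)$. One $\epsilon$ serves for all large $j$. The functions $U_j(\xi)=u(x)$ and $V_j(\xi)=h_j(\beta u'/\rho)(x)$ are bounded in $L^1(d\xi)$, and
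\begin{equation}\label{resc}
U_j'=p_jV_j,\qquad V_j'=\lambda_*w_jU_j-g+o(1)\quad\text{in }L^1 .
\end{equation}
So they are bounded in $W^{1,1}$ and in $L^\infty$, and by \eqref{resc} a subsequence converges locally uniformly. The limit $(\tilde U,\tilde V)\in W^{1,1}(\R)^2$ satisfies $\tilde U'=P\tilde V$ and $\tilde V'=\lambda_*W\tilde U-g$.

Then $(\tilde UV-\tilde VU)'=gU$, so $\int gU=0$. As $g$ is arbitrary, $U\equiv0$. Hence $V$ is a nonzero constant and $P=0$. But then $\tilde U=0$ and $\tilde V'=-g$, so that $\int g=0$ for every $g$. This is absurd.
\end{proof}

\begin{lemma}
A parabolic half-line or finite-interval problem satisfies {\rm(B)}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:necP}, we may use Lemma~\ref{lem:dich}. For $\phi\in\mathcal N_k$ and $u\in\Dom L$, integration by parts gives
\[
\int_\D\frac{\phi\,(\lambda-L)u}\alpha\,dx=\big(\beta\phi'u-\phi\beta u'\big)\Big|_{\partial\D}=:[\tr\phi,\tr u].
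\]
The bilinear form $[\cdot,\cdot]$ has norm one, and it vanishes on $\tr\mathcal N_k\times\tr\mathcal N_k$. Let $\mathcal K=\ker(a:b)$, which has the same dimension as $\mathcal N_k$. For small $\epsilon$, let $I=\D_\epsilon$ on the interval, and $I=[x_l+\epsilon,x_l+1]$ on the half line. Insert \eqref{quasi}, and take the supremum over the unit ball of $L^1(I)$. Since $\sup_\D|\phi/\alpha|\le e^{C|k|}|\tr\phi|$, we find
\begin{equation}\label{dual}
\sup_I|\phi|\le C_\epsilon e^{-c|k|^2}|\tr\phi|+C_\epsilon\max_{z\in\mathcal K,\,|z|=1}\big|[\tr\phi,z]\big| .
\end{equation}

By \eqref{ode}, $\beta\phi'$ varies on $I$ by at most $C|k|^2\sup_I|\phi|$. Choose $y_1,y_2\in I$ with $\int_{y_1}^{y_2}\beta^{-1}\ne0$. The identity $\phi(y_2)-\phi(y_1)=\int_{y_1}^{y_2}\beta^{-1}(\beta\phi')$ then gives $\sup_I|\beta\phi'|\le C_\epsilon|k|^2\sup_I|\phi|$. By \eqref{gron},
\[
|\tr\phi|\le C_\epsilon|k|^2e^{C_0\epsilon|k|}\sup_I|\phi| .
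\]
Combined with \eqref{dual}, this shows that for large $k$ the pairing between $\tr\mathcal N_k$ and $\mathcal K$ has least singular value at least $s=e^{-2C_0\epsilon|k|}$.

The dimensions agree, so for each $z\in\mathcal K$ there is a unit vector $n\in\tr\mathcal N_k$ with $|[n,z]|\ge s|z|$. As $[n,\cdot]$ vanishes on $\tr\mathcal N_k$, the distance from $z$ to that space is at least $s|z|$. The least angle between two subspaces is symmetric. Hence $|(a:b)n|\ge cs|n|$ for all $n\in\tr\mathcal N_k$, and $cs^2\le\delta(k)\le C$. Since $\epsilon$ is arbitrary, (B) follows.
\end{proof}

\section{Proofs: the criteria for Condition (P)}\label{app:P}
We prove Theorem~\ref{thm:P}. At a Lebesgue point, the constant $(w,p)(x)$ is a tangent medium. It has a mode exactly when $\lambda_*wp<0$. Since $wp=1/(\alpha\beta)$, (P) implies $\Theta\le2\theta<\pi/2$.

\begin{proof}[Proof of part 1]
The hypotheses pass to the even extension, so we may assume $\D=\R$. The set of tangent media is then translation invariant and, by a diagonal argument, weak-$*$ sequentially compact. A mode can be translated and scaled so that $\sup|(U,V)|\le2$ and $|(U,V)(0)|=1$, and limits of such modes are modes. It therefore suffices to exclude modes with $\lambda_*=e^{i\varphi}$ and $|\varphi|\le\pi/2$.

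Let $(W,P)$ be the limit of $(w_j,p_j)$. Let $\nu_j$ be the image of the measure $\frac12e^{-|\xi|}d\xi$ under $(w_j,p_j)$. Along a subsequence, $\nu_j$ converges weakly to a probability measure $\nu$ with compact support $S\subset\C^2$. By \eqref{twopt}, $\iint[\Re(w\tilde p)]_-\,d\nu(w,p)\,d\nu(\tilde w,\tilde p)=0$. Thus
\[
|\arg(wp)|\le\Theta,\qquad\Re(w\tilde p)\ge0\qquad\text{for all }(w,p),(\tilde w,\tilde p)\in S .
\]
The distance from $(w_j,p_j)$ to $S$ tends to zero in $L^1_{\rm loc}$. So $(W,P)$ takes its values in the convex hull of $S$.

Replacing $(w,p,V)$ by $(zw,p/z,zV)$ with $|z|=1$, we may assume $p_0>0$ at some point $(w_0,p_0)\in S$. Then the principal arguments $a=\arg w$ and $b=\arg p$ on $S$ satisfy $|a|\le\pi/2$ and $|b|\le\pi/2+\Theta$. As $|a+\tilde b|<3\pi/2$, we conclude that
\[
|a+\tilde b|\le\pi/2,\qquad|a+b|\le\Theta .
\]
Each of $a$ and $b$ therefore ranges over an interval of length at most $\pi/2+\Theta<\pi$. In particular, $W$ and $P$ vanish nowhere.

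Any two of the numbers $\varphi+a$ and $-\tilde b$ differ by at most $\pi$. Let $\chi$ be the midpoint of the smallest interval containing them all. Then $\cos(\varphi+a-\chi)\ge0$ and $\cos(-b-\chi)\ge0$ on $S$. Suppose both cosines vanished at one point of $S$. The interval would have length $\pi$, and $\varphi+a$ and $-b$ would be endpoints. They are not opposite endpoints, as $|\varphi+a+b|<\pi$. They are not the same endpoint either: the other endpoint is attained, and this would give $a$ or $b$ a range of length $\pi$. By compactness and convexity,
\[
A=\Re(e^{-i\chi}\lambda_*W)\ge0,\qquad B=\Re(e^{-i\chi}\overline P)\ge0,\qquad A+B\ge c>0 .
\]

For a mode, the bounded function $F=\Re(e^{-i\chi}V\overline U)$ satisfies
\[
F'=A|U|^2+B|V|^2\ge c\min(|U|,|V|)^2 .
\]
The minimum is thus square integrable, and it is Lipschitz, so it tends to zero at $\pm\infty$. Then $F$ is monotone and tends to zero at both ends. Hence $F\equiv0$ and $UV\equiv0$. Since $U$ and $V$ have no common zero and $\R$ is connected, one of them vanishes identically. This forces $P=0$ or $W=0$, a contradiction.
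\end{proof}

\begin{proof}[Proof of part 2]
We may assume $\omega<\pi$. Let $b=\exp(\chi\cdot(\log s+i\omega))$, where $\chi:\R\to[0,1]$ is periodic. Let $W$ and $P$ be the means of $b$ and $1/b$. If $\chi$ is the indicator function of half of each period, then
\[
4\Re(WP)=2+(s+s^{-1})\cos\omega,
\]
which is negative for large $s$. It stays negative for a smooth $\chi$ close to this one in $L^1$. Put $\beta(x)=1/\alpha(x)=b(x^2)$. Along $x_j=j$ and $h_j=j^{-1/2}$, the tangent medium is the constant $(W,P)$. It has a mode for $\lambda_*=-|WP|/(WP)$, and $\Re\lambda_*>0$. So (P) fails.

If a realization of $L$ generated a $C_0$-semigroup, its resolvent at $\lambda_*/h_j^2$ would have norm $O(h_j^2)$. Applying it to the data of Lemma~\ref{lem:necP}, we get \eqref{resc} with no error term, and with $U_j$ and $V_j'$ bounded in $L^1$. The numbers $V_j(0)$ are bounded. Otherwise, along a subsequence, $U_j/V_j(0)$ would tend to zero in $L^1$ while its derivative tended weakly to $P\ne0$. We can thus pass to the limit as before, and we obtain $\tilde U\in L^1(\R)$ with $\tilde U''+|WP|\tilde U=-Pg$. The Fourier transform of every $g\in C_c(\R)$ then vanishes at $|WP|^{1/2}$, which is absurd.
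\end{proof}

\begin{proof}[Proof of part 3]
Every blow-up of one of the step functions has at most one jump. By uniform approximation, the same is true of the tangent media. Up to translation, they are exactly the media equal to $(W_\pm,P_\pm)$ for $\pm\xi>0$, where these values are limits of $(w,p)(x_j\pm)$ and $\inf d(x_j)>0$.

Let $\Theta<2\theta<\pi/2$ and $\mu_\pm=\sqrt{W_\pm P_\pm}$. For $|\arg\lambda_*|\le\pi-2\theta$ we have $\Re(\sqrt{\lambda_*}\mu_\pm)>0$. A mode must then be a multiple of $U=\exp(-\sqrt{\lambda_*}\mu_\pm|\xi|)$. Continuity of $V=U'/P$ at $0$ means $\mu_+/P_++\mu_-/P_-=0$, whatever the value of $\lambda_*$. Since $\mu/p=Z/\rho$, this proves the criterion. Near a finite endpoint $Z(x+)/Z(x-)\to1$, so the criterion passes to the even extension.
\end{proof}

\section{Proofs: the Boundary Cases}\label{app:B}
Assume that the even extension satisfies (P). Let $u_\pm$ and $G_0$ now belong to this whole-line medium. Then \eqref{dich} holds on $\R$, $G_0$ obeys \eqref{intG} everywhere, and \eqref{corr} still applies. By symmetry, $u_-$ is a multiple of the reflection of $u_+$ across either endpoint. The determinant bound in \eqref{dich} then shows that the two components of $Y_\pm$ are comparable there. Hence we may define
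\[
e_l=\frac{u_+}{u_+(x_l)},\quad e_r=\frac{u_-}{u_-(x_r)},\quad m_l=-(\beta e_l')(x_l),\quad m_r=(\beta e_r')(x_r),
\]
and $c|k|\le|m_l|,|m_r|\le C|k|$.

On the half line, $B_0=e_l/(a_0-a_1m_l)$, and $|a_0-a_1m_l|\ge c$ for large $k$. So (B) holds, and Lemma~\ref{lem:bc} applies with $n=n'=1$. This completes the proof of Theorem~\ref{thm:hl}.

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
Let $\mathsf M=(\U e_l,\U e_r)$, so that $(B_0,B_1)=(e_l,e_r)\mathsf M^{-1}$. Each of $e_l,e_r$ is exponentially small, with its flux, at the opposite endpoint. Therefore $\delta$ is comparable to $|D|/|k|^2$, where
\begin{equation}\label{Dk}
D=\det\mathsf M=\ab{13}+\ab{14}m_r-\ab{23}m_l-\ab{24}m_lm_r+O(e^{-c|k|}).
\end{equation}
Part 1 follows.

If $|D|\ge c|k|$, then $\mathsf M^{-1}=O(1)$, and Lemma~\ref{lem:bc} applies with $n=n'=1$. Suppose instead that $\ab{24}=0$ and $|D|\ge c|k|^{1-j}$. After row reduction, $\U_0$ contains no flux. The two rows of $\mathsf M$ are then $O(1)$ and $O(|k|)$, and the two entries of $\U G_0$ are $O(|k|^{-1})$ and $O(1)$. Cramer's rule and \eqref{corr} give
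\begin{equation}\label{poly}
|G|+|G_x|\le C|k|^j,\qquad|B_m|+|B_m'|\le C|k|^{j+1}.
\end{equation}

In part 2 we have $|D|\ge c|k|$, unless $\ab{13}$ is the only nonzero minor among the four. In that case \eqref{poly} holds with $j=1$. Up to row reduction and exchange of the endpoints, the conditions are $q(x_l)+b(\beta q_x)(x_r)=f_0$ and $q(x_r)=f_1$. Up to exponentially small terms, $B_0=e_l$ and $B_1=e_r-bm_re_l$. Thus $B_m=O(|k|)$ on $\overline\D$, and $B_m'=O(|k|)$ near $x_r$. The proof of Lemma~\ref{lem:bc}, with $n=n'=1$, applies to the three boundary values that occur. This proves part 2.

For parts 3 and 4 we expand $m_l$. Put $\varkappa=-ik$. On a fixed interval $[x_l,x_l+\eta]$, let
\[
\tilde m=Z\sum_{j=0}^n\varkappa^{1-j}\mathfrak r_j,\qquad\tilde u=\exp\Big(-\int_{x_l}^x\frac{\tilde m}\beta\Big),\qquad\mathcal R=\frac{\tilde m^2}\beta-\tilde m'-\frac{\lambda-\gamma}\alpha .
\]
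By \eqref{rec},
\[
\alpha\mathcal R=\sum_{\substack{i,j\le n\\ i+j>n}}\varkappa^{2-i-j}\mathfrak r_i\mathfrak r_j-\varkappa^{1-n}\Big(\frac{\mathfrak r_n'}\mu+\frac{\mathfrak u\mathfrak r_n}2\Big)+\gamma\,\mathbf 1_{n\le1}.
\]
Since $\Theta\le2\theta$, we have $\Re(\varkappa\mu)\ge0$. So $\tilde u$ is bounded as long as $\tilde m=\varkappa Z+O(1)$. Integrating the identity $(e_l\beta\tilde u'-\tilde u\beta e_l')'=\mathcal R\tilde ue_l$ then gives
\begin{equation}\label{ric}
|m_l-\tilde m(x_l)|\le C\int_{x_l}^{x_l+\eta}|\mathcal R|\,e^{-c|k|(x-x_l)}dx+Ce^{-c|k|}.
\end{equation}
Under the regularity hypotheses of part 3, with $n=j$, $|k|^{n-1}|\mathcal R|$ has an integrable majorant. So the error is $o(|k|^{1-n})$. Reflection changes $\mathfrak r_i$ into $(-1)^i\mathfrak r_i$, which gives the expansion of $m_r$. By \eqref{Dk}, $D=\mathfrak d_j\varkappa^{1-j}(1+o(1))$. Now (B) holds, and \eqref{poly} and Lemma~\ref{lem:bc} prove part 3.

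Finally, let the coefficients be analytic at the endpoints. Take a small complex disc about an endpoint, and let $\ell(x)\le1$ be the distance to its boundary. We use Nagumo's norms $t_j=\sup\ell^j|\mathfrak r_j|$. Cauchy's estimate on a circle of radius $\ell/(j+1)$ gives $\ell^{j+1}|\mathfrak r_j'|\le e(j+1)t_j$. Hence, for $j\ge1$,
\[
t_{j+1}\le C(j+1)t_j+\sum_{i=1}^jt_it_{j+1-i}+C\,\mathbf 1_{j=1}.
\]
As $i!(j+1-i)!\le j!$ in this sum, induction gives $t_j\le\frac12A^jj!$ for a large $A$. On a smaller interval and with a larger $A$, we get $|\mathfrak r_j|+|\mathfrak r_j'|\le A^jj!$ for $j\ge1$.

Choose $n=\lfloor|k|/(2A)\rfloor$. Then $|k|^{1-j}A^jj!\le A2^{1-j}$ for $1\le j\le n$. Thus $\tilde m=\varkappa Z+O(1)$ and $\mathcal R=O(n^22^{-n})$, and the error in \eqref{ric} is $O(e^{-c|k|})$. If every $\mathfrak d_j$ vanishes, \eqref{Dk} gives $D=O(e^{-c|k|})$, and (B) fails. Together with part 3, this proves part 4.
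\end{proof}

\end{document}
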